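\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Pl}{\operatorname{Pl}}
\newcommand{\one}{\mathbf 1}

\title{A $t$-Intersection Theorem for Permutations for All $n\ge 2t+25$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ellis, Friedgut and Pilpel conjectured that whenever $n\ge 2t+1$, the largest $t$-intersecting families in $S_n$ are the cosets of stabilizers of $t$ points. This is known for $n$ beyond an unspecified constant, and for $n\ge 400t$. We prove it for every $n\ge 2t+25$, and for every $n\ge 2t+3$ with $n\ge 10^4$. In these ranges we show that the Lov\'asz theta bound equals $(n-t)!$, which we prove to be false at $n=2t+1$ for all $t\ge3$. We also obtain the product theorem for cross $t$-intersecting families for $n\ge\max\{2t+25,8t/3\}$.
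\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A family $\F\subset S_n$ is \emph{$t$-intersecting} if every two of its members agree on at least $t$ points of $[n]=\{1,\dots,n\}$. The basic example is a \emph{$t$-umvirate}, that is, a coset of the pointwise stabilizer of $t$ points. It has size $(n-t)!$. Deza and Frankl~\cite{DF77} showed that this size is the maximum for $t=1$, and conjectured the same for every $t$ and large $n$. Ellis, Friedgut and Pilpel~\cite{EFP11} proved their conjecture and proposed an analogue of the Ahlswede--Khachatrian theorem~\cite{AK97}. Let $\F_{n,t,r}$ consist of the permutations that fix at least $t+r$ points of $[t+2r]$.

\begin{conj}[Ellis, Friedgut and Pilpel]\label{conj}
For all $1\le t\le n$, every largest $t$-intersecting family in $S_n$ has the form $\tau_1\F_{n,t,r}\tau_2$. In particular, for $n\ge 2t+1$ the largest families are the $t$-umvirates.
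\end{conj}

The threshold $2t+1$ cannot be lowered, since $|\F_{2t,t,1}|>t!$ for $t\ge4$.

One line of work treats large $n$ by spread approximations. Following Kupavskii and Zakharov~\cite{KZ}, Kupavskii~\cite{Kup} and Saengrungkongka~\cite{Sae}, it culminated in the theorem of Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS} that Conjecture~\ref{conj} holds for all $t$ once $n>n_0$. The constant $n_0$ is not specified, and the proof as written needs $n^{0.01}>2^{30}$.

Much less is known without the assumption $n>n_0$. The case $t=1$ was completed by Cameron and Ku~\cite{CK03} and by Larose and Malvenuto~\cite{LM04}. The case $t=2$ is due to Meagher and Razafimahatratra~\cite{MR21} and to Chase, Dafni, Filmus and Lindzey~\cite{CDFL}. Keller, Lifshitz, Minzer and Sheinfeld~\cite{KLMS} settled the range $n\ge c_0t$ for an absolute constant $c_0$, and Wen and Lv~\cite{WL} recently showed that one may take $c_0=400$. These last two papers also treat \emph{cross $t$-intersecting} pairs $\F,\G$, in which every member of $\F$ agrees with every member of $\G$ on at least $t$ points.

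The argument of~\cite{EFP11} is spectral. Let $\Gamma_{n,t}$ be the graph on $S_n$ that joins permutations agreeing on fewer than $t$ points. Its theta number $\vartheta(\Gamma_{n,t})$ is the minimum of the largest eigenvalue over the real symmetric matrices that equal $1$ on the diagonal and on non-adjacent pairs. It bounds both the independence number and the Shannon capacity from above~\cite{Lov}. In effect,~\cite{EFP11} shows that $\vartheta(\Gamma_{n,t})=(n-t)!$ for $n$ very large in terms of $t$. DeCorte, de Laat and Vallentin~\cite{DLV} computed $\vartheta(\Gamma_{n,t})$ for $n\le15$. In their table this equality holds whenever $n\ge 2t+3$, and fails in several cases with $n\in\{2t+1,2t+2\}$.

\subsection{Our results}
We remove the assumption $n>n_0$ in the range where the $t$-umvirates are conjectured to be extremal, up to an additive constant in the threshold.

\begin{thm}\label{thm:main}
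Let $t\ge1$, and assume that
\[
n\ge 2t+25,\qquad\text{or}\qquad n\ge 2t+3\ \text{ and }\ n\ge 10^4 .
\]
Then every $t$-intersecting family $\F\subset S_n$ satisfies $|\F|\le (n-t)!$, with equality only if $\F$ is a $t$-umvirate. Moreover, $\vartheta(\Gamma_{n,t})=(n-t)!$, and so the Shannon capacity of $\Gamma_{n,t}$ is $(n-t)!$.
\end{thm}

For $n>n_0$, the first assertion is contained in~\cite{KKLS}. The assertion on $\vartheta$ is new also for large $n$, and so is the following theorem in the range $n<400t$.

\begin{thm}\label{thm:cross}
Let $t\ge1$ and $n\ge\max\{2t+25,8t/3\}$. If $\F,\G\subset S_n$ are cross $t$-intersecting, then $|\F||\G|\le (n-t)!^2$, with equality only if $\F=\G$ is a $t$-umvirate.
\end{thm}

The threshold $2t+3$ for $\vartheta$ is within one of the best possible.

\begin{prop}\label{prop:limit}
For every $t\ge3$ we have $\vartheta(\Gamma_{2t+1,t})>(t+1)!$.
\end{prop}

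We do not prove Conjecture~\ref{conj} in full. Our results say nothing about $n\le 2t+2$, where the conjecture remains open in general for $n\le n_0$. They also leave the pairs with $2t+3\le n\le 2t+24$ and $n<10^4$. For each such pair, the equality $\vartheta(\Gamma_{n,t})=(n-t)!$ is a question about a finite linear program.

\subsection{Our techniques}
As in~\cite{EFP11}, we construct a class function that makes the Hoffman--Lov\'asz bound tight. The corresponding linear program is written out in~\cite{DLV}. We translate it into the problem of inverting a power of the Plancherel growth operator on partitions. Our inverse is a negative binomial series, in the spirit of the solutions of Wilson~\cite{W84} and Friedgut~\cite{Fri08} for families of sets. We evaluate it using the standard encoding of partitions by particles (see~\cite{Ok1}), and we remove its small error using Kerov's $\mathfrak{sl}_2$ operators (see~\cite{Ok2}). The proof does not rely on any earlier intersection theorem or on a computer search.

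\subsection{Organization of the paper}
Section~\ref{sec:overview} fixes notation, states the result on partitions from which Theorems~\ref{thm:main} and~\ref{thm:cross} follow, and outlines its proof and the remaining sections.

\section{Overview of the Proof}\label{sec:overview}

\subsection{Notations and basic notions}
Throughout,
\[
d:=n-t,\qquad c:=d-t=n-2t .
\]
Let $\Y_m$ be the set of partitions of $m$. A partition $\lambda$ is \emph{wide} if $\lambda_1\ge d$, and \emph{narrow} otherwise. We write $\bar\lambda=(\lambda_2,\lambda_3,\dots)$, and we let $H_i(\lambda)$ be the product of the hook lengths in row $i$, which is $1$ for an empty row. As usual, $\chi^\lambda$ is the irreducible character, and $f^\lambda$, $f^{\lambda/\mu}$ count standard tableaux. The facts below on these objects can be found in~\cite[Chapter~I]{Mac}.

Put $\omega(\lambda)=f^\lambda/|\lambda|!$. Then $\Pl(\lambda)=f^\lambda\omega(\lambda)$ is a probability measure on each $\Y_m$. The hook formula gives
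\begin{equation}\label{eq:hook}
\omega(\bar\lambda)=H_1(\lambda)\,\omega(\lambda),\qquad H_1(\lambda)\ge\lambda_1!.
\end{equation}

For a finitely supported sequence $\alpha$ of non-negative integers, put $\ell_i=\alpha_i-i+1$. We extend $\omega$ to such sequences by the Jacobi--Trudi determinant
\begin{equation}\label{eq:det}
\omega(\alpha)=\det\Big(\frac1{(\alpha_i-i+h)!}\Big)_{i,h\le L}
=\frac{\prod_{i<h\le L}(\ell_i-\ell_h)}{\prod_{i\le L}(\ell_i+L-1)!},
\end{equation}
where $L$ is any sufficiently large integer. This is antisymmetric in the $\ell_i$. For a partition, $H_i=(\ell_i+L-1)!/\prod_{i<h\le L}(\ell_i-\ell_h)$. With $e_h$ denoting the unit vectors, Pieri's rule gives
\begin{equation}\label{eq:pieri}
\sum_{h\ge1}\omega(\alpha+e_h)=\omega(\alpha),
\end{equation}
where only finitely many terms are non-zero.

The \emph{Plancherel growth operator} acts on functions on partitions by
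\[
(Pg)(\mu)=\sum_{\lambda=\mu+\square}\frac{\omega(\lambda)}{\omega(\mu)}\,g(\lambda).
\]
We have $P1=1$, and for $\mu\in\Y_d$,
\begin{equation}\label{eq:Pt}
\omega(\mu)\,(P^tg)(\mu)=\sum_{\lambda\in\Y_n}f^{\lambda/\mu}\omega(\lambda)g(\lambda).
\end{equation}

\subsection{A different point of view on the problem}
Rather than choosing weights on conjugacy classes and then computing eigenvalues, we choose the eigenvalues. A permutation has at least $t$ fixed points exactly when it is conjugate into $S_d$. Hence, the constraints on the weights can be expressed through the branching rule.

\begin{definition}
A \emph{certificate} is a function $\phi:\Y_n\to\mathbb R$ that is zero on wide partitions, is strictly positive on narrow partitions, and satisfies
\begin{equation}\label{eq:cert}
(P^t\phi)(\mu)=\one_{\mu\ne(d)}\qquad\text{for all }\mu\in\Y_d .
\end{equation}
\end{definition}

The hypothesis of Theorem~\ref{thm:main} places us in one of two cases. In each we fix a cutoff $b$:
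\[
\text{(A)}\ \ c\ge25,\ \ b:=0.9d;\qquad\qquad
\text{(B)}\ \ 3\le c<25,\ \ d>5000,\ \ b:=0.45d .
\]
We assume (A) or (B) everywhere except in Section~\ref{sec:limit}. In particular, $d\ge26$, $t\le d-3$ and $n<2d$.

\begin{thm}\label{thm:cert}
A certificate $\phi$ exists. In case \emph{(A)} with $t\le0.6d$, it can be chosen with $\phi<2$.
\end{thm}

\subsection{Proof overview}
The proof of Theorem~\ref{thm:cert} has three steps.
\begin{enumerate}
\item In Section~\ref{sec:explicit} we expand $P^{-t}=(1-(1-P))^{-t}$ to obtain an explicit solution $\psi$ of~\eqref{eq:cert}. It does not quite vanish on wide partitions.
\item In Section~\ref{sec:correction} we show that a function of small norm can be traded for a uniformly small function on narrow partitions, without changing its image under $P^t$.
\item In Section~\ref{sec:estimates} we show that $\psi\ge0.15/d$ on narrow partitions outside a rare exceptional set. We also show that the part of $\psi$ on wide and exceptional partitions is small enough to be traded away.
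\end{enumerate}
Section~\ref{sec:complete} combines these steps and derives the results of the introduction.

\section{An Explicit Solution}\label{sec:explicit}

For a partition $\lambda$, let $N(\lambda)=|\{i:\ell_i\ge d\}|$. If $|\lambda|\le n$, then $N(\lambda)$ is $1$ for wide $\lambda$ and $0$ for narrow $\lambda$, because $n<2d$. Define
\[
j_i=d-1-\ell_i,\qquad r_{i,m}(\lambda)=\frac{\omega(\lambda+me_i)}{\omega(\lambda)} .
\]
The numbers $j_i$ increase strictly with $i$. By~\eqref{eq:det}, with $y=\ell_i+m$,
\begin{equation}\label{eq:r}
r_{i,m}(\lambda)=\frac{(\ell_i+L-1)!}{(y+L-1)!}\prod_{h\le L,\ h\ne i}\frac{y-\ell_h}{\ell_i-\ell_h}.
\end{equation}

\begin{lem}\label{lem:diff}
For every $m\ge1$ and every partition $\lambda$,
\[
\big((1-P)^m(1-N)\big)(\lambda)=\sum_{i:\,j_i\ge0}(-1)^{j_i}\binom{m-1}{j_i}r_{i,m}(\lambda).
\]
\end{lem}

\begin{proof}
Let $g:\mathbb Z\to\mathbb R$ vanish at all sufficiently negative integers. Put $\nabla g(x)=g(x)-g(x+1)$ and $T_m[g](\lambda)=\sum_ig(\ell_i)r_{i,m}(\lambda)$. We claim that
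\begin{equation}\label{eq:T}
(1-P)T_m[g]=T_{m+1}[\nabla g].
\end{equation}

The expression $\sum_ig(\ell_i(\alpha))\,\omega(\alpha+me_i)$ is antisymmetric in the $\ell_i(\alpha)$. It therefore vanishes when $\alpha=\mu+e_h$ is not a partition, since then $\ell_{h-1}(\alpha)=\ell_h(\alpha)$. So in computing $P$ we may sum over all $h$. With $\ell_i=\ell_i(\mu)$, we get
\[
\omega(\mu)PT_m[g](\mu)=\sum_i\Big(g(\ell_i+1)\,\omega(\mu+(m+1)e_i)+g(\ell_i)\sum_{h\ne i}\omega(\mu+me_i+e_h)\Big).
\]
By~\eqref{eq:pieri}, the inner sum equals $\omega(\mu+me_i)-\omega(\mu+(m+1)e_i)$. This proves~\eqref{eq:T}.

Now take $g(x)=\one_{x\ge d}$, so that $N=T_0[g]$. For $m\ge1$, the function $\nabla^mg$ vanishes on $[d,\infty)$, and $\nabla^mg(d-1-j)=-(-1)^j\binom{m-1}{j}$ for $j\ge0$. As $(1-P)1=0$, the lemma follows.
\end{proof}

For a row $i$ with $j_i\ge0$, define
\[
B_i(\lambda)=\sum_{m>j_i}\binom{t+m-1}{m}\binom{m-1}{j_i}|r_{i,m}(\lambda)| .
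\]

\begin{lem}\label{lem:general}
If $|\lambda|\le n$, $j_i\ge0$ and $s=i-1$, then
\[
B_i(\lambda)\le e^{2+s/d}\,\frac{H_i(\lambda)}{s!\,d!}\binom{n-1-\lambda_i+s}{t-1}.
\]
\end{lem}

\begin{proof}
Write $j=j_i$ and $m=j+1+a$, so that $y=\ell_i+m=d+a$. For every $h$ we have $1-h\le\ell_h\le n<2y$, and so $|y-\ell_h|\le y+h-1$. Thus $\prod_{h\ne i}|y-\ell_h|\le (y+L-1)!/y!$. Also, $\prod_{h<i}(\ell_h-\ell_i)\ge s!$. Hence~\eqref{eq:r} gives $|r_{i,m}|\le H_i/(s!\,(d+a)!)$.

Next,
\[
\binom{t+m-1}{m}\binom{m-1}{j}=\frac{(t+j+a)!}{(t-1)!\,j!\,a!\,m}\le\binom{t+j}{t-1}\binom{t+j+a}{a}.
\]
Since $t+j=n-1-\lambda_i+s\le 2d+s$, we have
\[
\binom{t+j+a}{a}\frac{d!}{(d+a)!}=\frac1{a!}\prod_{u=1}^a\frac{t+j+u}{d+u}\le\frac{(2+s/d)^a}{a!}.
\]
Summing over $a\ge0$ completes the proof.
\end{proof}

In particular, $\sum_iB_i(\lambda)<\infty$. So for $0\le s\le t$, the series
\[
\psi_s=1-N+\sum_{m\ge1}\binom{s+m-1}{m}(1-P)^m(1-N)
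\]
converges absolutely at every partition of size at most $n$. We have $\psi_0=1-N$. Writing $P=1-(1-P)$ and using Pascal's rule gives $P\psi_s=\psi_{s-1}$ on partitions of size less than $n$. Let $\psi$ be the restriction of $\psi_t$ to $\Y_n$. We have proved the following.

\begin{prop}\label{prop:psi}
The function $\psi$ satisfies~\eqref{eq:cert}. For wide $\lambda\in\Y_n$ we have $|\psi(\lambda)|\le\sum_{i\ge2}B_i(\lambda)$. For narrow $\lambda\in\Y_n$ we have
\begin{equation}\label{eq:narrow}
\big|\psi(\lambda)-1-(-1)^{j_1}B_1(\lambda)\big|\le\sum_{i\ge2}B_i(\lambda).
\end{equation}
\end{prop}

In~\eqref{eq:narrow} we used that $r_{1,m}>0$, which holds because $\lambda+me_1$ is a partition.

\section{The Correction Lemma}\label{sec:correction}

For $Q:\Y_n\to\mathbb R$, define
\[
\|Q\|=\sum_{\lambda\in\Y_n}f^{\bar\lambda}\omega(\lambda)|Q(\lambda)|,\qquad K:=100\cdot2^{n+t}\,d!.
\]

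\begin{lem}\label{lem:correction}
Let $Q:\Y_n\to\mathbb R$ satisfy $(P^tQ)((d))=0$. Then there is $Q':\Y_n\to\mathbb R$, vanishing on wide partitions, such that $P^tQ'=P^tQ$ on $\Y_d$ and $\max|Q'|\le K\|Q\|$.
\end{lem}

\begin{proof}
We work with formal linear combinations of partitions.

\medskip\noindent\emph{Two operators.}
Put $M=d(d-1)$. Give a box of content $\gamma$ (its column minus its row) the weight $u(\square)=1-\gamma(\gamma+1)/M$, and define
\[
D\lambda=\sum_{\mu=\lambda-\square}\mu,\qquad U\mu=\sum_{\lambda=\mu+\square}u(\square)\,\lambda .
\]
Let $V$ be the span of the partitions that fit in the rectangle with $d$ rows and $d-1$ columns. The weight lies in $[0,1]$ on this rectangle, and it vanishes at the boxes $(1,d)$ and $(d+1,1)$. Hence both $D$ and $U$ preserve $V$.

For $\mu\in\Y_m$, the sum of $\gamma^k$ over the addable boxes minus the sum over the removable boxes equals $1,0,2m$ for $k=0,1,2$, respectively. The off-diagonal terms of $DU\mu$ and $UD\mu$ coincide. This gives Kerov's relation~\cite[Section~2.2]{Ok2} in the form $(DU-UD)\mu=(1-2m/M)\mu$. By induction, for $v$ of degree $m$,
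\begin{equation}\label{eq:comm}
DU^av=U^aDv+a\Big(1-\frac{2m+a-1}{M}\Big)U^{a-1}v .
\end{equation}

\medskip\noindent\emph{Inverting $D^t$ inside $V$.}
Let $R=D^t\sum_\lambda\omega(\lambda)Q(\lambda)\lambda$. By~\eqref{eq:Pt}, the coefficient of $\mu$ in $R$ is $\omega(\mu)(P^tQ)(\mu)$. Every partition of $d$ other than $(d)$ fits in the rectangle, so $R\in V$.

For $0\le s\le t$, put
\[
F_s=\sum_{i=0}^d\alpha_{s,i}\,U^{s+i}D^iR\in V,
\]
where $\alpha_{0,i}=\one_{i=0}$, $\alpha_{s,-1}=0$, and for $s\ge1$,
\[
(s+i)\Big(1-\frac{2d+s-i-1}{M}\Big)\alpha_{s,i}=\alpha_{s-1,i}-\alpha_{s,i-1}.
\]
As $s\le d-3$, the second factor on the left is at least $\rho:=1-3/d$. Induction therefore gives $|\alpha_{s,i}|\le\rho^{-s-i}/(s!\,i!)$.

By~\eqref{eq:comm} and $D^{d+1}R=0$, we have $DF_s=F_{s-1}$. Hence $D^tF_t=R$. Define $Q'$ by $F_t=\sum_\nu\omega(\nu)Q'(\nu)\nu$. Then $Q'$ vanishes on wide partitions, and $P^tQ'=P^tQ$ on $\Y_d$.

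\medskip\noindent\emph{The size of $Q'$.}
A standard tableau of shape $\lambda/\mu$ is determined by the set of entries in its first row and the relative order of the other entries. Thus $f^{\lambda/\mu}\le2^{|\lambda|-|\mu|}f^{\bar\lambda/\bar\mu}\le2^{|\lambda|-|\mu|}f^{\bar\lambda}$. So each coefficient of $D^iR$ has absolute value at most $2^{t+i}\|Q\|$.

For $\mu$ in the rectangle, the coefficient of $\nu$ in $U^{t+i}\mu$ lies in $[0,f^{\nu/\mu}]$. Also, $\sum_{\mu\in\Y_{d-i}}f^{\nu/\mu}\le f^\nu$. Since $f^\nu/\omega(\nu)=n!$, we obtain
\[
|Q'(\nu)|\le n!\,\|Q\|\sum_{i\ge0}\frac{(2/\rho)^{t+i}}{t!\,i!}=\rho^{-t}e^{2/\rho}\,2^t\binom nt d!\,\|Q\| .
\]
Finally, $\rho^{-t}\le(1+\frac3{d-3})^{d-3}\le e^3$ and $2/\rho\le52/23$, so $\rho^{-t}e^{2/\rho}<200$. As $\binom nt\le2^{n-1}$, the lemma follows.
\end{proof}

\section{Estimating the Explicit Solution}\label{sec:estimates}

All partitions $\lambda$ in this section have size $n$. Row $i$ is \emph{short} if $\lambda_i\le n/4$, and \emph{long} otherwise. There are at most three long rows. We call $\lambda$ \emph{exceptional} if
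\[
d-11\le\lambda_1\le d-1\qquad\text{and}\qquad\lambda_2>b .
\]
We will often use that $x^m/m!\le\min\{e^x,(ex/m)^m\}$.

\subsection{Short rows and long rows}

\begin{lem}\label{lem:short}
The sum of $B_i(\lambda)$ over all short rows is at most $0.01/d$.
\end{lem}

\begin{proof}
Let $k=\lambda_i\le n/4$ and $s=i-1$. The hook lengths in a row are distinct and at most $n$, so $H_i\le n!/(n-k)!$. Since $\frac{n-k}{d-k+1}\le3$, we have
\[
\binom{n-1-k+s}{t-1}\le3^s\binom{n-1-k}{t-1}\le3^s\binom{n-k}{t}.
\]
Put $m=\lceil d-n/4\rceil\le d-k$. Lemma~\ref{lem:general} gives $B_i\le e^{2+s/d}\,\frac{3^s}{s!}\binom nt/m!$. Summing over $s$ and using $\exp(2+3e^{1/26})<170$, we see that the sum in question is at most $170\cdot2^{n-1}/m!$.

Now $n\le4m-2c$ and $d\le2m$. So $d$ times this bound is at most
\[
2720\cdot4^{-c}\,\frac{16^{m-1}}{(m-1)!}.
\]
In case (A), this is at most $2720\,e^{16}4^{-25}<10^{-4}$. In case (B) we have $m>2500$, and it is smaller still.
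\end{proof}

\begin{lem}\label{lem:long}
Let $\lambda$ be narrow and let row $i$ be long. Then $B_i(\lambda)\le5000$. If $j_i\ge10$, then $B_i(\lambda)\le0.84\cdot4^{10-j_i}$.
\end{lem}

\begin{proof}
Write $k=\lambda_i$, $j=j_i$, $q=4-i$ and $\nu=(\lambda_i,\lambda_{i+1},\dots)$, and let $m>j$. For $h<i$ we have $0<y-\ell_h=m-(\ell_h-\ell_i)$ and $\ell_h-\ell_i\ge i-h$. Hence~\eqref{eq:r} gives
\[
|r_{i,m}(\lambda)|\le\binom{m-1}{i-1}r_{1,m}(\nu).
\]

The hook lengths in the first row of $\nu$ are $u+l_u$ for $1\le u\le k$, where $0\le l_1\le\dots\le l_k$ and $\sum_ul_u\le n-ik\le qk$. The function $\Phi(x)=\log\frac{x}{x+m}$ is increasing and concave. Therefore
\[
\sum_u\Phi(u+l_u)\le\sum_u\Phi(u+q)+\sum_u\Phi'(u+q)(l_u-q)\le\sum_u\Phi(u+q),
\]
where the last step is Chebyshev's sum inequality. By the hook formula,
\[
r_{1,m}(\nu)=\frac1{m!}\prod_{u=1}^k\frac{u+l_u}{u+l_u+m}\le\binom{m+q}{q}\frac{(k+q)!}{(k+q+m)!}.
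\]
It follows that $|r_{i,m}(\lambda)|\le\frac12(m+3)^3\,k!/(k+m)!$.

Since $t<2k$, we have $\binom{t+m-1}{m}k!/(k+m)!\le2^m/m!$. With $m=j+1+a$, we also have $\binom{m-1}{j}/m!\le1/((j+1)!\,a!)$. Thus
\[
B_i\le\sum_{a\ge0}\frac{(j+4+a)^3\,2^{j+a}}{(j+1)!\,a!}\le\beta(j):=\frac{(j+4)^3\,2^j}{(j+1)!}\exp\big(2e^{3/(j+4)}\big).
\]
We have $\beta(j+1)/\beta(j)\le\frac{2}{j+2}\big(\frac{j+5}{j+4}\big)^3$. This is less than $1$ for $j\ge2$ and less than $1/4$ for $j\ge10$. Direct evaluation gives $\beta(0),\beta(1),\beta(2)<5000$ and $\beta(10)<0.84$.
\end{proof}

\subsection{Positivity on narrow partitions}

\begin{prop}\label{prop:positive}
If $\lambda$ is narrow and not exceptional, then $\psi(\lambda)\ge0.15/d$. In case \emph{(A)} with $t\le0.6d$, we also have $\psi(\lambda)\le1.93$.
\end{prop}

\begin{proof}
Write $j=j_1$ and $k=\lambda_1=d-1-j$. If $j\ge11$, then Lemmas~\ref{lem:short} and~\ref{lem:long} give $|\psi(\lambda)-1|\le\sum_iB_i\le0.29$. So assume that $j\le10$. Then the first row is long and $\lambda_2\le b$.

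\medskip\noindent\emph{The lower rows.}
We have $j_2=d-\lambda_2\ge\max\{24-j,\,d/10\}$. In case (B) this follows from $\lambda_2\le b$. In case (A) we use also $\lambda_2\le n-k=t+1+j$. The two lemmas give $\sum_{i\ge2}B_i\le1.12\cdot4^{10-j_2}+0.01/d$. Hence
\begin{equation}\label{eq:lower}
\sum_{i\ge2}B_i\le0.005,\qquad\text{and}\qquad\sum_{i\ge2}B_i\le\frac{0.02}{d}\ \text{ if }j=1 .
\end{equation}
For the second bound we used $d\le10j_2$ and $j_2\ge23$.

\medskip\noindent\emph{The first row.}
Put $p_a=r_{1,1}(\lambda+ae_1)$, so that $r_{1,m}(\lambda)=p_0\cdots p_{m-1}$. Let $x=(n-k)/(k+1-\lambda_2)$. By~\eqref{eq:r},
\begin{equation}\label{eq:p}
p_a=\frac1{k+1+a}\prod_{i\ge2}\Big(1+\frac{\lambda_i}{(k+a+i)(k+a+i-1-\lambda_i)}\Big)\le\frac{e^{x/(k+1+a)}}{k+1+a}.
\end{equation}
Set $\theta_a=(t+a)p_a$. As $t-k-1=j-c$, we obtain
\[
B_1=\sum_{m>j}\binom{m-1}{j}\frac{\theta_0\cdots\theta_{m-1}}{m!},\qquad\theta_a\le\exp\Big(\frac{j-c+x}{k+1+a}\Big).
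\]

\medskip\noindent\emph{Case 1: $j=1$.}
In case (A) we have $x\le\frac{d-23}{0.1d-1}\le10$. In case (B) we have $x\le\frac{d-1}{0.55d-1}\le1.82$. Either way, $j-c+x\le-0.18$. So all $\theta_a\le1$, and
\[
B_1\le\theta_0\sum_{m\ge2}\frac{m-1}{m!}=\theta_0\le e^{-0.18/d}\le1-\frac{0.17}{d}.
\]
By~\eqref{eq:narrow} and~\eqref{eq:lower}, $0.15/d\le\psi(\lambda)\le1.005$.

\medskip\noindent\emph{Case 2: $2\le j\le10$.}
We claim that $B_1\le0.9$. For $j=10$ this is Lemma~\ref{lem:long}, so let $j\le9$. In case (A) we have $k+1-\lambda_2\ge2k+1-n=c-2j-1\ge6$ and $n-k\le k$, so $j-c+x\le k/6$. In case (B) we have $x\le2$, so $j-c+x\le8$. Either way, $\theta_a\le\theta:=e^{1/6}$. Therefore
\[
B_1\le\frac{\theta^{j+1}e^\theta}{(j+1)!}\le\frac{\theta^3e^\theta}{6}<0.9 ,
\]
and $|\psi(\lambda)-1|\le0.905$.

\medskip\noindent\emph{Case 3: $j=0$.}
Here $B_1$ enters~\eqref{eq:narrow} with a plus sign, so $\psi(\lambda)\ge0.995$. Assume (A) and $t\le0.6d$. Then $x\le\frac{t+1}{c-1}\le d/24$, and~\eqref{eq:p} gives $p_a\le z/d$ with $z=e^{1/24}$. Hence
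\[
1+B_1\le(1-z/d)^{-t}\le\exp\Big(\frac{0.6z}{1-z/26}\Big)<1.92 ,
\]
and $\psi(\lambda)\le1.93$.
\end{proof}

\subsection{Wide and exceptional partitions}
Let $Q_1$ equal $\psi$ on wide partitions and $0$ elsewhere. Let $Q_2$ equal $\psi-1$ on exceptional partitions and $0$ elsewhere.

\begin{prop}\label{prop:error}
$K\|Q_1\|\le0.11/d$ and $K\|Q_2\|\le0.01/d$.
\end{prop}

\begin{proof}
By~\eqref{eq:hook}, we have $f^{\bar\lambda}\omega(\lambda)\le\Pl(\bar\lambda)/\lambda_1!$. Again by~\eqref{eq:hook}, for all $h\ge u\ge0$,
\begin{equation}\label{eq:average}
\sum_{\kappa\in\Y_h,\ \kappa_1=u}\Pl(\kappa)H_1(\kappa)=h!\sum_{\kappa\in\Y_h,\ \kappa_1=u}\omega(\kappa)\omega(\bar\kappa)\le\frac{h!}{u!}\sum_{\nu\in\Y_{h-u}}\omega(\nu)^2=\binom hu .
\end{equation}

\medskip\noindent\emph{Wide partitions.}
For $i\ge2$ we have $H_2\ge H_i\cdot(\lambda_2-\lambda_i)!$, and so $H_i2^{-\lambda_i}\le2H_22^{-\lambda_2}$. Bound the binomial coefficient in Lemma~\ref{lem:general} by $2^{n-2-\lambda_i+s}$ and sum over $s$. Since $\frac12\exp(2+2e^{1/26})<30$, we get
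\[
|Q_1(\lambda)|\le30\cdot\frac{2^n}{d!}\,H_1(\bar\lambda)\,2^{-\lambda_2}.
\]
By~\eqref{eq:average},
\[
\|Q_1\|\le30\cdot\frac{2^n}{d!}\sum_{k=d}^n\frac{(3/2)^{n-k}}{k!}\le31\cdot\frac{2^n(3/2)^t}{d!^2}.
\]
Using $n=2d-c$ and $t=d-c$, we obtain
\[
dK\|Q_1\|\le3100\cdot\frac{4^n3^t}{(d-1)!}=148800\cdot12^{-c}\,\frac{48^{d-1}}{(d-1)!}.
\]
In case (A), this is at most $148800\,e^{48}12^{-25}<0.11$. In case (B), it is at most $148800\,(48e/5000)^{5000}<0.11$.

\medskip\noindent\emph{Exceptional partitions.}
Lemmas~\ref{lem:short} and~\ref{lem:long} give $|Q_2|\le2\cdot10^4$. By~\eqref{eq:average} and $H_1(\kappa)\ge\kappa_1!$, the partitions $\kappa\in\Y_h$ with $\kappa_1>b$ have total Plancherel measure at most $2^h/\lceil b\rceil!$. Here $h=n-\lambda_1\le t+11$, and $\sum_{k=d-11}^{d-1}1/k!\le11d^{11}/d!$. Hence
\[
dK\|Q_2\|\le100\cdot2^{n+t}\cdot2\cdot10^4\cdot11d^{12}\cdot\frac{2^{t+11}}{\lceil b\rceil!}\le10^{11}\,8^{-c}\,\frac{d^{12}\,16^d}{(b/e)^b}.
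\]
In case (A), an exceptional partition exists only if $0.9d<t+11\le d-14$, which forces $d>140$. Then $(b/e)^b\ge31^d$, and the bound is at most $d^{12}(16/31)^d<0.01$. In case (B), we have $(b/e)^b\ge20^d$, and the bound is at most $10^{11}d^{12}(0.8)^d<0.01$.
\end{proof}

\section{Completing the Proofs}\label{sec:complete}

\subsection{Proof of Theorem~\ref{thm:cert}}
Let $Q=Q_1+Q_2$. The function $\psi-Q$ is $0$ on wide partitions, $1$ on exceptional ones, and $\psi$ elsewhere. By Proposition~\ref{prop:positive}, it is at least $0.15/d$ on all narrow partitions.

Every partition containing $(d)$ is wide, so $P^t(\psi-Q)$ vanishes at $(d)$. So does $P^t\psi$, by Proposition~\ref{prop:psi}. Thus Lemma~\ref{lem:correction} applies to $Q$. By Proposition~\ref{prop:error}, the resulting function $Q'$ satisfies $\max|Q'|\le0.12/d$.

Put $\phi=\psi-Q+Q'$. Then $P^t\phi=P^t\psi$ on $\Y_d$, so~\eqref{eq:cert} holds. Furthermore, $\phi=0$ on wide partitions and $\phi\ge0.03/d$ on narrow ones. In case (A) with $t\le0.6d$, we have $\phi\le1.93+0.12/d<2$. \qed

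\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}
Given a certificate $\phi$, define the class function
\[
w=1+d!\sum_{\lambda\in\Y_n}\omega(\lambda)\phi(\lambda)\chi^\lambda .
\]
By the branching rule, \eqref{eq:Pt} and~\eqref{eq:cert}, its restriction to $S_d$ is $\sum_{\mu\in\Y_d}f^\mu\chi^\mu$, the regular character. Hence $w(\mathrm{id})=d!$, and $w$ vanishes on every other permutation with at least $t$ fixed points.

The matrix $E_\lambda=\big(\omega(\lambda)\chi^\lambda(\sigma^{-1}\tau)\big)_{\sigma,\tau}$ is the orthogonal projection of $\mathbb R^{S_n}$ onto its $\lambda$-isotypic component. Let $\F,\G$ be cross $t$-intersecting. Summing $w(\sigma^{-1}\tau)$ over $\sigma\in\F$ and $\tau\in\G$ gives
\begin{equation}\label{eq:key}
d!\,|\F\cap\G|=|\F||\G|+d!\sum_{\lambda\in\Y_n}\phi(\lambda)\langle E_\lambda\one_\F,E_\lambda\one_\G\rangle .
\end{equation}
Taking $\G=\F$ yields $|\F|\le d!$. If equality holds, then $E_\lambda\one_\F=0$ for every narrow $\lambda$.

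The matrix $d!\,(I-\sum_\lambda\phi(\lambda)E_\lambda)$ equals $1$ on the diagonal and on the non-adjacent pairs of $\Gamma_{n,t}$, and its largest eigenvalue is $d!$. So $\vartheta(\Gamma_{n,t})\le d!$. The $t$-umvirates show that the theta number and the Shannon capacity are both at least $d!$.

\subsection{Proof of the uniqueness statement of Theorem~\ref{thm:main}}
Let $\F$ be $t$-intersecting with $|\F|=d!$. After a translation, we may assume that $\mathrm{id}\in\F$. Let $g(\sigma)$ be the proportion of the conjugacy class of $\sigma$ that lies in $\F$. Then $g$ vanishes on permutations with fewer than $t$ fixed points. By the equality case above, $g$ is a linear combination of the characters $\chi^\lambda$ with $\lambda$ wide.

Let $X_i(\sigma)$ be the number of $i$-cycles of $\sigma$, and give $X_i$ degree $i$. By Young's rule, $g$ is a linear combination of permutation characters on tabloids whose first row has length at least $d$. Each of these is a polynomial of degree at most $t$ in the $X_i$, since a fixed tabloid is obtained by assigning cycles to the other rows. Thus
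\[
g=\sum_{|\alpha|\le t}a_\alpha\prod_i\binom{X_i}{m_i(\alpha)},
\]
where $m_i(\alpha)$ is the number of parts of the partition $\alpha$ that equal $i$.

Evaluate $g$ at a permutation whose cycle type is $\alpha$ together with one cycle of length $n-|\alpha|>t$. Only the terms indexed by sub-multisets of $\alpha$ contribute, and the value is $0$ unless $\alpha=(1^t)$. By induction on $|\alpha|$, we get $a_\alpha=0$ for all $\alpha\ne(1^t)$. Since $g(\mathrm{id})=1$,
\[
g=\binom{X_1}{t}\Big/\binom nt .
\]
Consequently, $\F$ contains exactly $\binom d2$ transpositions. Also, the number of its members with exactly $t$ fixed points equals the number of derangements of $d$ points.

Let $\tau\in\F$ have exactly $t$ fixed points, and let $J$ be the set of the $d$ points that it moves. A transposition that moves a point $i\notin J$ disagrees with $\tau$ on all of $J\cup\{i\}$, so it is not in $\F$. Hence the transpositions in $\F$ are precisely those inside $J$, and so $J$ does not depend on $\tau$. By the count above, $\F$ contains every permutation whose set of moved points is $J$.

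Finally, let $\sigma\in\F$. The bipartite graph on two copies of $J$ that joins $u$ to $v$ when $v\notin\{u,\sigma(u)\}$ has minimum degree at least $d-2\ge d/2$. By Hall's theorem it has a perfect matching. This gives a member of $\F$ that fixes $[n]\setminus J$ pointwise and disagrees with $\sigma$ on all of $J$. So $\sigma$ fixes $[n]\setminus J$ pointwise. As $|\F|=d!$, the family $\F$ is a $t$-umvirate. \qed

\subsection{Proof of Theorem~\ref{thm:cross}}
The hypothesis says that (A) holds and $t\le0.6d$. So we may take a certificate with $|1-\phi|<1$ on narrow partitions, while $1-\phi=1$ on wide ones. Since $|\F\cap\G|=\sum_\lambda\langle E_\lambda\one_\F,E_\lambda\one_\G\rangle$, equation~\eqref{eq:key} and the Cauchy--Schwarz inequality give
\[
\frac{|\F||\G|}{d!}=\sum_\lambda(1-\phi(\lambda))\langle E_\lambda\one_\F,E_\lambda\one_\G\rangle\le\sum_\lambda\|E_\lambda\one_\F\|_2\|E_\lambda\one_\G\|_2\le\sqrt{|\F||\G|}.
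\]
Thus $|\F||\G|\le d!^2$.

If equality holds, then $\|E_\lambda\one_\F\|_2\|E_\lambda\one_\G\|_2=0$ for every narrow $\lambda$. The first sum then equals $|\F\cap\G|$, so $|\F\cap\G|=\sqrt{|\F||\G|}$. Hence $\F=\G$, and Theorem~\ref{thm:main} applies. \qed

\subsection{Proof of Proposition~\ref{prop:limit}}\label{sec:limit}
Here $d=t+1\ge4$ and $n=2d-1$. We know that $\vartheta(\Gamma_{n,t})\ge d!$, so suppose that equality holds. Average an optimal matrix $A$ over left and right translations. Then $d!\,I-A$ is positive semidefinite, and it is given by a class function $\sum_\lambda a_\lambda\chi^\lambda$ with all $a_\lambda\ge0$. On $S_d$, this function is the regular character minus $1$. Hence $a_\lambda=0$ for wide $\lambda$, and
\begin{equation}\label{eq:branch}
\sum_\lambda a_\lambda f^{\lambda/\mu}=f^\mu\qquad\text{for all }\mu\in\Y_d\setminus\{(d)\}.
\end{equation}

Put $h(\lambda)=f^{\lambda/(d-2,2)}+f^{\lambda/(d-2,1,1)}$. By~\eqref{eq:branch},
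\[
\sum_{\lambda_1=d-1}a_\lambda f^{\bar\lambda}=d-1,\qquad\sum_\lambda a_\lambda h(\lambda)=d^2-3d+1 .
\]
If $\lambda_1=d-1>\lambda_2$, then $h(\lambda)=(d-1)f^{\bar\lambda}$. The only other partition with $\lambda_1=d-1$ is $\nu=(d-1,d-1,1)$. For this partition,
\[
f^{\bar\nu}=d-1,\qquad f^{\nu/(d-2,2)}=(d-1)(d-3),\qquad f^{\nu/(d-2,1,1)}=d-2 ,
\]
so $h(\nu)=d^2-3d+1<(d-1)f^{\bar\nu}$.

The two sums therefore force $a_\nu=1$, and $a_\lambda=0$ for every other $\lambda$ with $h(\lambda)>0$. Now~\eqref{eq:branch} for $\mu=(d-2,1,1)$ reads $d-2=\binom{d-1}{2}$, which is false for $d\ge4$. \qed

\begin{thebibliography}{99}
\bibitem{AK97} R.~Ahlswede and L.~H.~Khachatrian, The complete intersection theorem for systems of finite sets, \emph{European J. Combin.} 18 (1997), 125--136.
\bibitem{CK03} P.~J.~Cameron and C.~Y.~Ku, Intersecting families of permutations, \emph{European J. Combin.} 24 (2003), 881--890.
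\bibitem{CDFL} G.~Chase, N.~Dafni, Y.~Filmus and N.~Lindzey, Uniqueness for 2-intersecting families of permutations and perfect matchings, arXiv:2210.00245.
\bibitem{DLV} E.~DeCorte, D.~de Laat and F.~Vallentin, Fourier analysis on finite groups and the Lov\'asz theta-number of Cayley graphs, arXiv:1307.5703.
\bibitem{DF77} M.~Deza and P.~Frankl, On the maximum number of permutations with given maximal or minimal distance, \emph{J. Combin. Theory Ser. A} 22 (1977), 352--360.
\bibitem{EFP11} D.~Ellis, E.~Friedgut and H.~Pilpel, Intersecting families of permutations, \emph{J. Amer. Math. Soc.} 24 (2011), 649--682.
\bibitem{Fri08} E.~Friedgut, On the measure of intersecting families, uniqueness and stability, \emph{Combinatorica} 28 (2008), 503--528.
\bibitem{KKLS} N.~Keller, A.~Kupavskii, N.~Lifshitz and O.~Sheinfeld, A complete intersection theorem for large permutation groups, arXiv:2607.00318.
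\bibitem{KLMS} N.~Keller, N.~Lifshitz, D.~Minzer and O.~Sheinfeld, On $t$-intersecting families of permutations, \emph{Adv. Math.} 445 (2024), 109650.
\bibitem{Kup} A.~Kupavskii, An almost complete $t$-intersection theorem for permutations, arXiv:2405.07843.
\bibitem{KZ} A.~Kupavskii and D.~Zakharov, Spread approximations for forbidden intersections problems, \emph{Adv. Math.} 445 (2024).
\bibitem{LM04} B.~Larose and C.~Malvenuto, Stable sets of maximal size in Kneser-type graphs, \emph{European J. Combin.} 25 (2004), 657--673.
\bibitem{Lov} L.~Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.
\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{MR21} K.~Meagher and A.~S.~Razafimahatratra, 2-intersecting permutations, arXiv:2005.00139.
\bibitem{Ok1} A.~Okounkov, Infinite wedge and random partitions, arXiv:math/9907127.
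\bibitem{Ok2} A.~Okounkov, $SL(2)$ and $z$-measures, arXiv:math/0002135.
\bibitem{Sae} P.~Saengrungkongka, Extremal $t$-intersecting families of permutations for large $t$, arXiv:2605.26051.
\bibitem{WL} J.~Wen and B.~Lv, Sharp stability for cross $t$-intersecting families of permutations in the linear range, arXiv:2609.14409.
\bibitem{W84} R.~M.~Wilson, The exact bound in the Erd\H{o}s--Ko--Rado theorem, \emph{Combinatorica} 4 (1984), 247--257.
\end{thebibliography}

\end{document}
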